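\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\tm}{T_{max}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{A short proof of the critical mass phenomenon in a chemotaxis model
with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Tao and Winkler discovered that the mass $8\pi\delta$ is critical for
infinite-time aggregation in the Neumann problem for
\[
  u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v-\mu(t)+w,\qquad
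  \tau w_t+\delta w=u
\]
in the unit disk, where $\delta\ge0$, $\tau>0$, and $\mu(t)$ is the mean of
$w(\cdot,t)$. We give a short proof of their results. Global existence follows
from a linear Gronwall inequality for $\|u\|_{L^\infty}$. For radial solutions of
mass $m$, comparison with explicit smooth functions then shows that
\begin{itemize}
\item if $\delta>0$ and $m\le 8\pi\delta$, equality included, every solution is
  bounded, while
\item if $m>8\pi\delta$ and $0<\alpha<\frac{m-8\pi\delta}{8\pi\tau}$, then
  $u(0,t)\ge 8(\delta+\alpha\tau)e^{\alpha t}$ for an explicit class of initial
  data, in which $u(\cdot,0)$ may even be constant.
\end{itemize}
{\bf Key words:} chemotaxis, indirect signal production, critical mass,
comparison principle\\
{\bf AMS Classification:} 35B44, 35B51 (primary); 35A01, 35K55, 92C17 (secondary)
\end{abstract}

\section{Introduction}

{\bf A model with a non-moving signal producer.}\quad
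Let $B_r:=B_r(0)\subset\R^2$ and $\Omega:=B_1$. We write
$\av{\varphi}{E}:=\frac1{|E|}\int_E\varphi$ and
$\|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}$. For $\delta\ge0$ and $\tau>0$ we consider
\begin{equation}\label{sys}
  \left\{\begin{array}{ll}
  u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\[1mm]
  0=\Delta v-\mu(t)+w,\qquad \mu(t):=\av{w(\cdot,t)}{\Omega},\quad
     & x\in\Omega,\ t>0,\\[1mm]
  \tau w_t+\delta w=u, & x\in\Omega,\ t>0,\\[1mm]
  \partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad w(x,0)=w_0(x), & x\in\Omega.
  \end{array}\right.
\end{equation}
These equations determine $v$ only up to a function of time, which we fix by
requiring $\min_{\bom}v(\cdot,t)=0$. The system is a reduced form of a model for
the mountain pine beetle (\cite{STP}). Flying beetles, of density $u$, follow a
pheromone $v$ which is emitted by the nesting beetles $w$.

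\medskip\noindent
{\bf Known results on critical mass.}\quad
For $\tau=0$ and $\delta=1$ one obtains the system of J\"ager and Luckhaus
(\cite{JL}). In systems of that type, radial solutions of mass below $8\pi$ are
bounded, and those of larger mass may blow up in finite time (\cite{Nagai}).
Tao and Winkler (\cite{TW}) proved that for $\tau>0$ all solutions are global,
that radial solutions of mass below $8\pi\delta$ are bounded, and that every larger
mass admits exponentially growing solutions. Their boundedness proof combines a
supersolution with estimates away from the origin, an $\eps$-regularity theorem
and a Moser iteration. Their growth proof uses a piecewise defined subsolution,
examined separately in an inner and an outer region, and in each for small and for
large times. That construction was carried over to quasilinear problems in
\cite{FLT}. For large masses, aggregation of the entire mass was found in
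\cite{ML1}.

A second approach uses Lyapunov functionals. It is due to Lauren\c{c}ot
(\cite{Lau}), and Li and Li (\cite{LL}) recently applied it to the equations in
(\ref{sys}) on closed surfaces and planar domains. It needs no symmetry, but it
rests on Moser--Trudinger inequalities and on energy bounds for steady states, and
the unboundedness obtained in this way comes without a rate.

\medskip\noindent
{\bf Main results. The threshold $8\pi\delta$ revisited.}\quad
Our aim is to derive all three main statements of \cite{TW} from linear theory and
the maximum principle. The first is \cite[Proposition 1.1]{TW}, and involves no
symmetry.

\begin{prop}\label{global}
  Let $\delta\ge0$ and $\tau>0$. For all nonnegative $u_0\in C^0(\bom)$ and
  $w_0\in C^1(\bom)$, problem (\ref{sys}) has exactly one classical solution with
  \[
    u\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),\quad
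    v\in C^{2,0}(\bom\times[0,\infty)),\quad
    w\in C^{0,1}(\bom\times[0,\infty)).
  \]
  All its components are nonnegative.
\end{prop}

The second is \cite[Theorem 1.2]{TW}, extended to the critical mass itself.

\begin{theo}\label{bounded}
  Let $\delta>0$ and $\tau>0$. If the data in Proposition \ref{global} are
  radially symmetric and $\io u_0\le8\pi\delta$, then $u$, $v$ and $w$ are bounded
  in $\Omega\times(0,\infty)$.
\end{theo}

The third contains \cite[Theorem 1.3]{TW}, and specifies a range of admissible
radii and rates.

\begin{theo}\label{growth}
  Let $\delta\ge0$, $\tau>0$ and $m>8\pi\delta$, and take any $R\in(0,1)$ and
  $\alpha>0$ such that
  \begin{equation}\label{Ralpha}
    mR^2>8\pi(\delta+\alpha\tau).
  \end{equation}
  Put $\Gamma_u:=\gamma:=\frac m\pi$. Then there is
  $\Gamma_w=\Gamma_w(m,R,\alpha,\delta,\tau)>0$ with the following property. If
  $\eta\ge0$, and if the data in Proposition \ref{global} are radially symmetric
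  with $\io u_0=m$ and
  \begin{align}
    \av{u_0}{B_r}&\ge\Gamma_u \ \mbox{ for } r\in(0,R), &
    \av{u_0}{B_1\setminus B_r}&\le\gamma \ \mbox{ for } r\in(R,1),\label{hu}\\
    \av{w_0}{B_r}&\ge\av{w_0}{B_1}+\Gamma_w \ \mbox{ for } r\in(0,R), &
    \av{w_0}{B_1\setminus B_r}&\le\av{w_0}{B_1}-\eta \ \mbox{ for } r\in(R,1),
    \label{hw}
  \end{align}
  then
  \[
    \|u(\cdot,t)\|_\infty\ge u(0,t)\ge 8(\delta+\alpha\tau)\,e^{\alpha t}
    \qquad\mbox{for all }t>0.
  \]
\end{theo}

Since $m>8\pi\delta$, (\ref{Ralpha}) holds for $R$ near $1$ and small $\alpha$.
Moreover, admissible data exist for every $\eta$. Each radially nonincreasing
$u_0$ of mass $m$ satisfies (\ref{hu}). For $w_0=\lambda(1-|x|^2)$ we have
\[
  \av{w_0}{B_r}-\av{w_0}{B_1}=\tfrac\lambda2(1-r^2)
  \qquad\mbox{and}\qquad
  \av{w_0}{B_1}-\av{w_0}{B_1\setminus B_r}=\tfrac\lambda2r^2,
\]
so that (\ref{hw}) holds for large $\lambda$.\footnote{This needs checking, because
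(\ref{hu}) forces $\pi R^2\Gamma_u\le m$. The final proof in the arXiv version of
\cite{TW} takes $R^2=\xi_0$, $b_0<\xi_0^2$ and
$\Gamma_u=\frac m\pi\cdot\frac{(b_0+\xi_0)^2}{b_0(b_0+\xi_0^2)}$, for which
$\pi R^2\Gamma_u>m$. This affects only the translation of the initial ordering into
conditions on averages there, and not the subsolution itself.}
Data concentrated in arbitrarily small balls are discussed at the end of
Section \ref{sec_growth}.

\medskip\noindent
{\bf Main ideas and their origins.}\quad
We first keep track of the exponents in two standard linear estimates. With suprema
in time understood, these read
\[
  \|u\|_\infty\le C\big(1+\|\nabla v\|_\infty^2\big)
  \qquad\mbox{and}\qquad
  \|\nabla v\|_\infty^2\le C\|w\|_1\|w\|_\infty .
\]
As $w$ is a time integral of $u$, global existence follows from Gronwall's lemma.

For radial solutions we compare the cumulated mass of $u$ and the quantity
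$Z=-2rv_r$ simultaneously. An upper barrier for $Z$ directly bounds $\nabla v$, so
the first estimate above bounds $u$. No localization or $\eps$-regularity is needed.

To prove growth, we compare with the homogeneous state to see that the mass in $B_R$
stays above $mR^2$. This provides a boundary condition on $\partial B_R$, so no
outer profile has to be constructed. Inside $B_R$ we use $\frac{a(t)\xi}{b(t)+\xi}$,
$\xi=r^2$, where $a$ approaches its limit more slowly than $b$ approaches zero. The
inequality between arithmetic and geometric means then verifies the subsolution
property for all $\xi$ and $t$ at once.

Several ingredients are borrowed. Cumulated masses and the profile
$\frac{a\xi}{b+\xi}$ go back to \cite{JL}. Their use for (\ref{sys}) is from
\cite{TW}, as is the idea of waiting for $w_0$ to decay before comparing from
above. Comparison for pairs of cumulated densities was developed in \cite{TW2} for
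diffusing $w$. The closest precedent for our subsolution is the work of Mao, Liu
and Li (\cite[Lemma 2.1]{MLL}) on finite-time blow-up, where a decreasing amplitude
and a quadratic inequality already replace the gluing in \cite{JL}. Supersolutions
at exactly critical mass appear in \cite{ML2} for direct signal production, and in
\cite{LL} for the present equations on the sphere. No result of these papers is
used in our proofs.

\section{Local existence}

Apart from linear Schauder theory and maximum principles, we use the following
properties of the Neumann heat semigroup on $\Omega$ (\cite[Lemma 1.3]{Win}). It is
contractive in $L^\infty(\Omega)$, and there is $K>0$ such that for $t\in(0,1]$
and $p\in\{1,\infty\}$,
\begin{equation}\label{heat}
  \|e^{t\Delta}\varphi\|_\infty\le\frac Kt\|\varphi\|_1,\qquad
  \|\nabla e^{t\Delta}\varphi\|_p\le\frac K{\sqrt t}\|\varphi\|_p,\qquad
  \|e^{t\Delta}\nabla\cdot F\|_\infty\le\frac K{\sqrt t}\|F\|_\infty .
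\end{equation}
The last estimate is dual to the second one with $p=1$. Here
$e^{t\Delta}\nabla\cdot{}$ denotes the adjoint of $-\nabla e^{t\Delta}$, which has
its usual meaning on $C^1$ fields with $F\cdot\nu=0$ on $\partial\Omega$.
We also need an elliptic estimate.

\begin{lem}\label{ell}
  Let $\varphi\in C^0(\bom)$, and let $\psi\in C^1(\bom)$ be a weak solution of
  $-\Delta\psi=\varphi-\av{\varphi}{\Omega}$ with $\partial_\nu\psi=0$ on
  $\partial\Omega$. Then
  \[
    \|\nabla\psi\|_\infty^2\le\frac{32}\pi\|\varphi\|_1\|\varphi\|_\infty
    \le 32\|\varphi\|_\infty^2 .
  \]
\end{lem}
\begin{proof}
With $y^*:=y/|y|^2$, the Neumann function of the disk gives
\[
  \nabla\psi(x)=-\frac1{2\pi}\io
  \Big\{\frac{x-y}{|x-y|^2}+\frac{x-y^*}{|x-y^*|^2}-x\Big\}\varphi(y)\,dy .
\]
Since $|x-y^*|\ge|x-y|$ and $|x-y|\le2$, the expression in braces has modulus at
most $\frac4{|x-y|}$. Splitting the integral at $|x-y|=\rho$, we get
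$|\nabla\psi(x)|\le4\rho\|\varphi\|_\infty+\frac2{\pi\rho}\|\varphi\|_1$. It remains
to minimize over $\rho>0$.
\end{proof}

Local solutions are obtained by the usual contraction argument, which we include
for completeness. It is based on the formulas
\begin{align}
  w(\cdot,t)&=e^{-\frac\delta\tau t}w_0
     +\frac1\tau\int_0^te^{-\frac\delta\tau(t-s)}u(\cdot,s)\,ds,\label{wform}\\
  u(\cdot,t)&=e^{(t-t_0)\Delta}u(\cdot,t_0)
     -\int_{t_0}^te^{(t-s)\Delta}\nabla\cdot(u\nabla v)(\cdot,s)\,ds,
     \qquad 0\le t_0\le t.\label{uform}
\end{align}

\begin{lem}\label{local}
  Let $u_0\in C^0(\bom)$ and $w_0\in C^{1/2}(\bom)$ be nonnegative. Then
  (\ref{sys}) has a unique solution on a maximal interval $[0,\tm)$, with the
  regularity and nonnegativity stated in Proposition \ref{global} on that interval.
  If $\tm<\infty$, then $u$ is unbounded. Moreover, with $m:=\io u_0$ and
  $M:=\frac m\pi$,
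  \begin{equation}\label{mass}
    \io u(\cdot,t)=m\qquad\mbox{and}\qquad\tau\mu'(t)+\delta\mu(t)=M
    \qquad\mbox{for all }t\in(0,\tm).
  \end{equation}
\end{lem}
\begin{proof}
For $T\le1$ and $u\in X:=C^0(\bom\times[0,T])$, define $w$ by (\ref{wform}) and $v$
by the elliptic problem in (\ref{sys}). By Lemma \ref{ell}, the affine map
$u\mapsto\nabla v$ has Lipschitz constant at most $6/\tau$ in the supremum norm, and
$|\nabla v|\le6(\|w_0\|_\infty+\|u\|_X/\tau)$. By (\ref{heat}), the integral
operator acting on $u\nabla v$ in (\ref{uform}) has norm at most $2K\sqrt T$. Hence
the right-hand side of (\ref{uform}), with $t_0=0$ and initial value $u_0$, is a
contraction of the ball $\{\|u\|_X\le\|u_0\|_\infty+1\}$ into itself if $T$ is
small in terms of $\tau$ and an upper bound for $\|u_0\|_\infty+\|w_0\|_\infty$.
Let $u$ be its fixed point.

Interpolation in (\ref{heat}) gives
$\|e^{t\Delta}\varphi\|_{C^{1/2}}\le Ct^{-1/4}\|\varphi\|_\infty$, and then the
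semigroup property gives
$\|e^{t\Delta}\nabla\cdot F\|_{C^{1/2}}\le Ct^{-3/4}\|F\|_\infty$. Thus
$\|u(\cdot,t)\|_{C^{1/2}}\le Ct^{-1/4}$. It follows from (\ref{wform}) that
$w\in C^0([0,T];C^{1/2}(\bom))$, and from elliptic Schauder theory that
$v\in C^0([0,T];C^{2+1/2}(\bom))$. As $w_t$ is continuous, $w$ and $\nabla v$ are
also Lipschitz continuous in time. The linear Neumann problem
\[
  \tilde u_t=\Delta\tilde u-\nabla v\cdot\nabla\tilde u+(w-\mu)\tilde u
  =\Delta\tilde u-\nabla\cdot(\tilde u\nabla v),\qquad \tilde u(\cdot,0)=u_0,
\]
therefore has H\"older continuous coefficients, and so has a classical solution
(\cite[Chapter IV]{LSU}), which is nonnegative by the maximum principle. Subtracting
the integral equations for $\tilde u$ and $u$ gives
$\|\tilde u-u\|_X\le2K\sqrt T\,\sup|\nabla v|\cdot\|\tilde u-u\|_X$, whence
$\tilde u=u$ by the smallness of $T$.

Conversely, classical solutions satisfy (\ref{wform}) and (\ref{uform}), so the
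contraction property yields uniqueness. We can restart the construction at time $T$.
On a finite time interval a bound for $u$ implies one for $w$, which gives the
extensibility criterion. Finally, (\ref{mass}) results from integrating the first
and third equations in (\ref{sys}).
\end{proof}

The symbols $m$ and $M$ keep this meaning from now on.

\section{Global existence. Proof of Proposition \ref{global}}

The following estimate will serve both here and in the proof of
Theorem \ref{bounded}.

\begin{lem}\label{drift}
  For $T\in(0,\tm)$, let $N(T):=\max_{t\in[0,T]}\|u(\cdot,t)\|_\infty$ and
  $G(T):=\max_{t\in[0,T]}\|\nabla v(\cdot,t)\|_\infty$. Then
  \[
    N(T)\le2\|u_0\|_\infty+2Km\big(1+16K^2G(T)^2\big).
  \]
\end{lem}
\begin{proof}
Put $h:=(1+16K^2G(T)^2)^{-1}$. For $t\in[0,T]$ we use (\ref{uform}) with
$t_0:=\max\{t-h,0\}$. The first term on the right is bounded by $\|u_0\|_\infty$ if
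$t\le h$, and by $Km/h$ otherwise, according to (\ref{heat}) and (\ref{mass}). The
second is bounded by $2K\sqrt h\,G(T)N(T)\le\frac12N(T)$. Hence
$N(T)\le\|u_0\|_\infty+Km/h+\frac12N(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
Suppose that $\tm<\infty$. By (\ref{mass}), $\|w(\cdot,t)\|_1=\pi\mu(t)$ is then
bounded on $(0,\tm)$. So Lemma \ref{drift}, Lemma \ref{ell} and (\ref{wform})
provide $c_1,c_2>0$ such that
\[
  N(T)\le c_1\Big(1+\max_{t\in[0,T]}\|w(\cdot,t)\|_\infty\Big)
  \le c_2\Big(1+\int_0^TN(s)\,ds\Big)\qquad\mbox{for all }T\in(0,\tm).
\]
By Gronwall's lemma $u$ is bounded, contrary to Lemma \ref{local}.
\end{proof}

\section{Radial solutions. Comparison for a cooperative system}

From here on $u_0$ and $w_0$ are radial. By uniqueness so is the solution, and we
write $u=u(r,t)$ with $r=|x|$ when convenient. For $\xi\in[0,1]$ and $t\ge0$ let
\[
  U(\xi,t):=\frac1\pi\int_{B_{\sqrt\xi}}u(x,t)\,dx,\qquad
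  Z(\xi,t):=\frac1\pi\int_{B_{\sqrt\xi}}\big(w(x,t)-\mu(t)\big)\,dx .
\]
For functions $V$ and $Y$ of $(\xi,t)$ we define
\[
  \PP(V,Y):=V_t-4\xi V_{\xi\xi}-YV_\xi,\qquad
  \QQ(V,Y):=\tau Y_t+\delta Y-V+M\xi .
\]

\begin{lem}\label{transform}
  We have $U(0,t)=0$, $U(1,t)=M$ and, with $r=\sqrt\xi$,
  \begin{equation}\label{UZ}
    U_\xi=u\ge0\qquad\mbox{and}\qquad Z=-2rv_r .
  \end{equation}
  For $t>0$, moreover, $\PP(U,Z)=0$ in $(0,1)$ and $\QQ(U,Z)=0$ in $[0,1]$.
\end{lem}
\begin{proof}
The claims on $U(0,t)$, $U(1,t)$ and $U_\xi$ follow from (\ref{mass}) and
$U(\xi,t)=\int_0^\xi u(\sqrt\sigma,t)\,d\sigma$. We now integrate the equations in
(\ref{sys}) over $B_r$. The second gives $Z=-2rv_r$. The first gives
$U_t=2ru_r-2ruv_r=4\xi U_{\xi\xi}+ZU_\xi$. The third, together with (\ref{mass}),
gives $\tau Z_t+\delta Z=U-M\xi$.
\end{proof}

All our barriers will be smooth, so that a classical touching argument suffices.

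\begin{lem}\label{comp}
  Let $\ell\in(0,1]$ and $t_0\ge0$, and let $V,Y\in C^2([0,\ell]\times[t_0,\infty))$
  satisfy $\PP(V,Y)\le0$ and $\QQ(V,Y)\le0$. Assume that
  \[
    V\le U\ \mbox{ and }\ Y\le Z\quad\mbox{for }t=t_0,
    \qquad\mbox{and}\qquad V\le U\quad\mbox{for }\xi\in\{0,\ell\}.
  \]
  Then $V\le U$ and $Y\le Z$ in $[0,\ell]\times[t_0,\infty)$. The statement remains
  true if all inequalities involving $V$ and $Y$ are reversed.
\end{lem}
\begin{proof}
Let $(p,q):=(V-U,Y-Z)$, or $(p,q):=(U-V,Z-Y)$ in the reversed case. In both cases,
\[
  p_t\le4\xi p_{\xi\xi}+Yp_\xi+U_\xi q\qquad\mbox{and}\qquad
  \tau q_t+\delta q\le p .
\]
Fix $T>t_0$, $\lambda>\max\{N(T),\frac1\tau\}$ and $\eps>0$, and put
$E(t):=\eps e^{\lambda t}$. Suppose that $\max\{p,q\}$ reaches $E$ in
$[0,\ell]\times[t_0,T]$, and consider a point where this happens at the earliest
time. That time exceeds $t_0$. At this point $p\le E$ and $q\le E$, and one of the
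two functions equals $E$ and has time derivative at least $\lambda E$.

If this function is $q$, then $\tau\lambda E\le p-\delta q\le E$, which is
impossible. If it is $p$, then $0<\xi<\ell$, $p_\xi=0$ and $p_{\xi\xi}\le0$. Since
$0\le U_\xi\le N(T)$, we obtain $\lambda E\le U_\xi q\le N(T)E$, which is impossible
as well. Thus $p,q<E$, and we let $\eps\searrow0$.
\end{proof}

Both theorems use the same profile. If $a=a(t)$ and $b=b(t)$ are smooth and positive
and $V=\frac{a\xi}{b+\xi}$, then
\[
  V_\xi=\frac{ab}{(b+\xi)^2}>0,\qquad V_{\xi\xi}=-\frac{2V_\xi}{b+\xi},\qquad
  V_t=\xi V_\xi\Big\{\frac{a'}{ab}(b+\xi)-\frac{b'}b\Big\}.
\]
Hence for any $Y$ and $\xi>0$,
\begin{equation}\label{profile}
  \frac{\PP(V,Y)}{\xi V_\xi}
  =\frac{a'}{ab}(b+\xi)-\frac{b'}b+\frac8{b+\xi}-\frac Y\xi .
\end{equation}

\section{Boundedness for $m\le8\pi\delta$. Proof of Theorem \ref{bounded}}

After a waiting time, $(U,Z)$ lies below a stationary supersolution.

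\begin{lem}\label{upper}
  If $0<m\le8\pi\delta$, then there are $t_0>0$ and $b>0$ such that
  \[
    Z(\xi,t)\le\frac{8\xi}{b+\xi}\qquad\mbox{for all $\xi\in[0,1]$ and }t\ge t_0 .
  \]
\end{lem}
\begin{proof}
For constant $b>0$ let
\[
  V(\xi):=\frac{M(1+b)\xi}{b+\xi}\qquad\mbox{and}\qquad Y(\xi):=\frac{8\xi}{b+\xi}.
\]
Then $V=U$ for $\xi\in\{0,1\}$. By (\ref{profile}) and since $M\le8\delta$,
\[
  \PP(V,Y)=0\qquad\mbox{and}\qquad
  \QQ(V,Y)=\frac{\xi\,\big(8\delta-M(1-\xi)\big)}{b+\xi}\ge0 .
\]
By Lemma \ref{comp}, it remains to achieve $U\le V$ and $Z\le Y$ at some time $t_0$.

Choose $t_0>0$ such that $\theta:=e^{-\delta t_0/\tau}$ satisfies
$\theta\|w_0\|_\infty<8$. We have $Z(\xi,0)\le\|w_0\|_\infty\xi$ and
$\tau Z_t+\delta Z=U-M\xi\le8\delta(1-\xi)$. Therefore
\[
  Z(\xi,t_0)\le\theta\|w_0\|_\infty\,\xi+8(1-\theta)(1-\xi)
  \le c_1:=\max\big\{\theta\|w_0\|_\infty,\,8(1-\theta)\big\}<8 .
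\]
By the strong maximum principle and Hopf's lemma, $c_2:=\min_{\bom}u(\cdot,t_0)$ is
positive. Let $L$ be a common upper bound for $u(\cdot,t_0)$ and $w(\cdot,t_0)$, and
put $b:=\min\{8-c_1,c_2\}/L$. At time $t_0$ we have $Z\le L\xi$, $U\le L\xi$ and
$M-U\ge c_2(1-\xi)$, so that
\[
  (b+\xi)Z\le(bL+c_1)\xi\le8\xi
  \qquad\mbox{and}\qquad
  b(1-\xi)U\le c_2\xi(1-\xi)\le(1+b)\xi(M-U).
\]
The first inequality says that $Z\le Y$. The second rearranges to
$(b+\xi)U\le M(1+b)\xi$, that is, to $U\le V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
We first show that $u$ is bounded. If $m=0$ then $u\equiv0$, so let $m>0$. Since
$w\ge0$, Lemma \ref{upper} gives $-\mu(t)\xi\le Z\le\frac8b\xi$ for $t\ge t_0$. By
(\ref{UZ}),
\[
  |v_r(r,t)|=\frac{|Z(r^2,t)|}{2r}\le\frac12\max\Big\{\mu(t),\frac8b\Big\}
  \qquad\mbox{for all $r\in(0,1]$ and }t\ge t_0 ,
\]
and $\mu\le\max\{\mu(0),M/\delta\}$ by (\ref{mass}). As $\nabla v$ is continuous on
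$\bom\times[0,t_0]$, it is bounded in $\Omega\times(0,\infty)$. So is $u$, by Lemma
\ref{drift}.

Since $\delta>0$, (\ref{wform}) now bounds $w$. Finally,
$0\le v\le2\|\nabla v\|_\infty\le12\|w\|_\infty$ by our normalization and
Lemma \ref{ell}.
\end{proof}

\section{Exponential growth for $m>8\pi\delta$. Proof of Theorem \ref{growth}}
\label{sec_growth}

\subsection{A smooth subsolution}

Let $R$ and $\alpha$ satisfy (\ref{Ralpha}), that is, $MR^2>8(\delta+\alpha\tau)$.
We fix $k>8$ and $\eps>0$ such that
\[
  k(\delta+\alpha\tau)+\eps=MR^2 .
\]
For $b_0\in(0,1]$ we put
\[
  b(t):=b_0e^{-\alpha t}\qquad\mbox{and}\qquad
  a(t):=k(\delta+\alpha\tau)+\eps\sqrt{b(t)} ,
\]
so that
\begin{equation}\label{abounds}
  k(\delta+\alpha\tau)\le a(t)\le MR^2<M\qquad\mbox{for all }t\ge0 .
\end{equation}
Only $b_0=1$ is needed for Theorem \ref{growth}. We also set
\begin{equation}\label{Gamma}
  \kappa:=\sqrt{\frac{2(k-8)\alpha\eps}M}\qquad\mbox{and}\qquad
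  \Gamma:=\sup_{t\ge0}\ e^{\frac\delta\tau t}
  \Big\{\alpha+\frac{Mt}\tau-\kappa\,b(t)^{-\frac14}\Big\}.
\end{equation}
The supremum is finite, because $b^{-1/4}$ grows exponentially and so the expression
in braces is negative for large $t$.

\begin{lem}\label{sub}
  The functions
  \[
    V(\xi,t):=\frac{a(t)\xi}{b(t)+\xi}\qquad\mbox{and}\qquad
    Y(\xi,t):=\xi\Big\{\frac k{b(t)+\xi}+\Gamma e^{-\frac\delta\tau t}
      -\frac{Mt}\tau\Big\}
  \]
  satisfy $\PP(V,Y)\le0$ and $\QQ(V,Y)\le0$ in $[0,1]\times[0,\infty)$.
\end{lem}
\begin{proof}
Both expressions vanish at $\xi=0$, so let $\xi>0$. We have $b'=-\alpha b$ and
$a'=-\frac{\alpha\eps}2\sqrt b$. Using (\ref{profile}), the bound $a\le M$, the
inequality $x+y\ge2\sqrt{xy}$ and (\ref{Gamma}), we find that
\begin{align*}
  \frac{\PP(V,Y)}{\xi V_\xi}
  &\le\alpha+\frac{Mt}\tau
    -\Big\{\frac{\alpha\eps}{2M\sqrt b}\,(b+\xi)+\frac{k-8}{b+\xi}\Big\}
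    -\Gamma e^{-\frac\delta\tau t}\\
  &\le\alpha+\frac{Mt}\tau-\kappa\,b^{-\frac14}-\Gamma e^{-\frac\delta\tau t}
  \ \le\ 0 .
\end{align*}
In $\QQ(V,Y)$ the terms containing $\Gamma$ cancel, and the time derivative of
$-\frac{Mt}\tau\xi$ compensates the term $M\xi$. By (\ref{abounds}), what remains is
\[
  \frac{\QQ(V,Y)}\xi
  =\frac{k\alpha\tau b}{(b+\xi)^2}+\frac{k\delta-a}{b+\xi}-\frac{\delta Mt}\tau
  \le\frac{k(\delta+\alpha\tau)-a}{b+\xi}\le0 .\qedhere
\]
\end{proof}

\subsection{Comparison from below}

\begin{proof}[Proof of Theorem \ref{growth}]
Take $b_0:=1$ and $\Gamma_w:=k+|\Gamma|$. For $\xi=r^2\in(0,1)$ we have
\begin{align*}
  U(\xi,0)&=\xi\av{u_0}{B_r}=M-(1-\xi)\av{u_0}{B_1\setminus B_r},\\
  Z(\xi,0)&=\xi\big(\av{w_0}{B_r}-\av{w_0}{B_1}\big)
   =(1-\xi)\big(\av{w_0}{B_1}-\av{w_0}{B_1\setminus B_r}\big).
\end{align*}
Thus (\ref{hu}), (\ref{hw}) and continuity imply that
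\[
  U(\xi,0)\ge M\xi\ \mbox{ and }\ Z(\xi,0)\ge0\quad\mbox{in }[0,1],
  \qquad\mbox{and}\qquad Z(\xi,0)\ge\Gamma_w\xi\quad\mbox{in }[0,R^2].
\]
The pair $(M\xi,0)$ satisfies $\PP=\QQ=0$, and $M\xi=U$ for $\xi\in\{0,1\}$. So
Lemma \ref{comp} with $\ell=1$ gives $U(\xi,t)\ge M\xi$ for all $\xi\in[0,1]$ and
$t\ge0$.

We now compare on $[0,R^2]$ with the pair $(V,Y)$ from Lemma \ref{sub}. At the
endpoints, (\ref{abounds}) shows that
\[
  V(0,t)=0=U(0,t)\qquad\mbox{and}\qquad V(R^2,t)\le a(t)\le MR^2\le U(R^2,t)
  \qquad\mbox{for all }t\ge0 .
\]
Since $b(0)=1$, we also have
\[
  V(\xi,0)\le M\xi\le U(\xi,0)\qquad\mbox{and}\qquad
  Y(\xi,0)\le\Gamma_w\xi\le Z(\xi,0)\qquad\mbox{for all }\xi\in[0,R^2].
\]
Lemma \ref{comp} with $\ell=R^2$ yields $U\ge V$ in $[0,R^2]\times[0,\infty)$.
Dividing by $\xi$ and letting $\xi\searrow0$, we conclude that
\[
  u(0,t)=U_\xi(0,t)\ge\frac{a(t)}{b(t)}\ge8(\delta+\alpha\tau)\,e^{\alpha t}
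  \qquad\mbox{for all }t>0 .\qedhere
\]
\end{proof}

\noindent{\bf Remark.}\quad
Lemma \ref{sub} also covers data of the kind for which the subsolution in \cite{TW}
was designed, where $u_0$ is strongly concentrated and $w_0$ needs to be large only
in a small ball $B_\rho$. Since $\alpha+Mt/\tau\le Ce^{\alpha t/4}$, (\ref{Gamma})
shows that $\Gamma\to-\infty$ as $b_0\searrow0$. Given any $\rho\in(0,1)$, we can
thus choose $b_0$ such that $\Gamma\le-k/\rho^2$. Then $Y(\xi,0)\le k\xi/b_0$ for
all $\xi$, and $Y(\xi,0)\le0$ for $\xi\ge\rho^2$. Suppose that $w_0$ satisfies
(\ref{hw}) with $(R,\Gamma_w,\eta)$ replaced by $(\rho,k/b_0,0)$, and that
$U(\cdot,0)\ge V(\cdot,0)$ in $[0,1]$, as is the case for
$u_0=Mb_0(1+b_0)(b_0+|x|^2)^{-2}$. As $V(1,t)\le M$, Lemma \ref{comp} applies with
$\ell=1$ and gives $u(0,t)\ge8(\delta+\alpha\tau)b_0^{-1}e^{\alpha t}$ for all $t>0$.

\end{document}
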